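\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\renewcommand{\AA}{\mathbb{A}}
\DeclareMathOperator{\Nef}{Nef}
\DeclareMathOperator{\Mov}{Mov}
\DeclareMathOperator{\Eff}{Eff}
\DeclareMathOperator{\NE}{\overline{NE}}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\cone}{cone}
\DeclareMathOperator{\conv}{conv}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
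\newtheorem{example}[theorem]{Example}

\title{Nef cones of Mori dream spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine which cones are nef cones of smooth Mori dream spaces: every pointed rational polyhedral cone of full dimension occurs, with any given lattice as the Picard group. The same cones occur for smooth threefolds, but not for surfaces. In contrast, a cone can be both the nef and the effective cone of a Mori dream space if and only if it is simplicial.
\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

By Mori's cone theorem, the nef cone of a Fano variety is rational polyhedral. In \cite{HK}, Yi Hu and Se\'an Keel study the larger class of Mori dream spaces. The effective cone of such a variety is the support of a finite rational fan, the \emph{Mori fan}, and the nef cone is one of its chambers.

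This article is about the inverse problem. Given a lattice $N$ and a rational polyhedral cone $C\subset N_\RR$, is there a smooth Mori dream space with Picard group $N$ and nef cone $C$? It is easy to obtain $C$ as a linear section of a nef cone, for instance of a product of projective spaces. The point is that no further divisor classes are allowed.

The usual sources of examples are too small for this. A smooth projective toric variety of Picard number three has at most five extremal rays, by work of Victor Batyrev \cite{Batyrev}. Suyoung Choi and Hanchul Park \cite{CP} prove his conjecture that there is a bound for each Picard number. On a surface, a polyhedral nef cone gives an acute-angled hyperbolic polyhedron, a fact exploited by Viacheslav Nikulin in \cite{Nikulin}. Rather few Mori dream spaces of general type have been studied; see \cite{KL} and the recent article \cite{FPP}. We have not found an answer to the inverse problem in the literature.

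Our main result says that the nef cone by itself is subject to no restriction, but that its position inside the effective cone is. We call a cone \emph{proper} if it is rational polyhedral, pointed and of full dimension.

\begin{maintheorem}[Theorems \ref{thm:realisation} and \ref{thm:simplicial}]
Let $N$ be a lattice and $C\subset N_\RR$ a proper cone.
\begin{enumerate}
\item There is a smooth Mori dream space $X$ with ample canonical class such that $\Pic(X)=N$ and $\Nef(X)=C$. If $E$ is a second proper cone, one can achieve in addition that $\Mov(X)=\Eff(X)=g(E)$ for some $g\in\GL(N_\QQ)$.
\item There is a Mori dream space $X$ with $\Nef(X)=\Eff(X)=C$ if and only if $C$ is simplicial. In this case $X$ can be chosen smooth with $\Pic(X)=N$.
\end{enumerate}
\end{maintheorem}

Both parts are proved in a stronger form. Any subdivision of $C$ by finitely many rational hyperplanes occurs as a part of the Mori fan of a smooth Mori dream space with Picard group $N$. On any Mori dream space, the extremal rays of fibre type are linearly independent.

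The construction has two steps. First we find a toric orbifold with the required chambers, by placing the degrees of its homogeneous coordinates far away from $C$ on the prescribed hyperplanes. Then we adjoin roots of general homogeneous elements to its Cox ring. This removes the stabilisers and leaves the fan unchanged. The second step is a graded form of the covering trick of Yujiro Kawamata \cite{Kawamata}; for smooth covers of orbifolds in general, see \cite{KV}.

The obstruction comes from Fr\'ed\'eric Campana's quotient by chains of subvarieties \cite{Campana}. Arguments with chains are well known for rational curves and for nef line bundles; see \cite[Sec.~IV.4]{Kollar}, \cite{BCD} and \cite{Bauer}. Varieties whose effective divisors are all nef are studied in \cite{Druel}, and the nef cone of a Fano manifold with nef tangent bundle is shown to be simplicial in \cite{MOSW}. Our argument needs no rational curves.

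In the last section we turn to Fano varieties and to varieties of small dimension.

\begin{theorem*}[Theorems \ref{thm:fano} and \ref{thm:threefold}]
Let $C\subset N_\RR$ be a proper cone.
\begin{enumerate}
\item There is a $\QQ$-factorial terminal toric Fano variety $M$ with $\Pic(M)_\QQ=N_\QQ$ and $\Nef(M)=C$.
\item There is a smooth projective threefold $Y$ with ample canonical class such that $\Pic(Y)=N$, $\Nef(Y)=C$ and all nef line bundles on $Y$ are semiample.
\end{enumerate}
\end{theorem*}

The first part is a converse to the cone theorem in the category of terminal varieties. In the second part the dimension is optimal, by Example~\ref{ex:surfaces}; we do not claim that these threefolds are Mori dream spaces. We do not decide whether every proper cone is the nef cone of a \emph{smooth} Fano variety, and we do not characterise Mori fans in general.

\subsection*{Notation and Conventions}
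We work over $\CC$. Mori dream spaces are normal, projective and $\QQ$-factorial. The lattice $N$ has rank $\rho\geq2$, the case $\rho=1$ being trivial, and $T=\Hom(N,\CC^*)$. A statement such as ``$\Pic(X)=N$ and $\Nef(X)=C$'' means that there is an isomorphism $\Pic(X)\to N$ which carries $\Nef(X)$ to $C$.

\section{Preliminaries}

\subsection{Cox rings and Mori fans}

Let $R$ be a finitely generated $N$-graded domain with $R_0=\CC$, whose degrees generate a proper cone. The torus $T$ acts on $\Spec R$. The \emph{orbit cone} of a point $p\in\Spec R$ is generated by the degrees of the homogeneous elements that do not vanish at $p$. For $u$ in the cone of degrees, let $\lambda(u)$ be the intersection of all orbit cones containing $u$. The cones $\lambda(u)$ form a fan, the \emph{GIT fan} of $R$; see \cite[Sec.~3.1]{ADHL}. Its cones of dimension $\rho$ are called \emph{chambers}. The \emph{semistable locus} of a chamber $\sigma$ is the set of points whose orbit cone contains $\sigma$. The torus acts on it with finite stabilisers, and there is a projective geometric quotient.

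The Mori fan of a Mori dream space is the GIT fan of its Cox ring. We will recognise Cox rings as follows.

\begin{proposition}[{\cite[Sec.~2]{HK}, \cite[Secs.~1.6, 3.2 and 3.3]{ADHL}}]\label{prop:cox}
Let $R$ be as above and factorial, and let $\widehat X$ be the semistable locus of a chamber $\sigma$. Suppose that $T$ acts freely on an open subset of $\widehat X$ whose complement in $\Spec R$ has codimension at least two. Then $X=\widehat X/T$ is a Mori dream space with $\Cl(X)=N$, Cox ring $R$ and nef cone $\sigma$.

If moreover $R$ is a graded complete intersection, then $K_X$ is the sum of the degrees of the relations minus the sum of the degrees of the generators.
\end{proposition}

Factoriality will come from Grothendieck's solution of a conjecture of Samuel.

\begin{proposition}[{\cite[Exp.~XI, Cor.~3.14]{SGA2}}]\label{prop:ufd}
Let $R$ be a positively graded complete intersection with $R_0=\CC$, whose singular locus has codimension at least four. Then $R$ is factorial.
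\end{proposition}

The cited result gives the factoriality of all local rings of $R$. So $R$ is a normal domain, and its class group is that of its localisation at the homogeneous maximal ideal, by \cite[Cor.~10.3]{Fossum}.

\subsection{Weight systems}

\begin{definition}
A \emph{weight system} is a finite family $W=(w_1,\ldots,w_n)$ of non-zero elements of $N$ such that $\cone(W)$ is proper. We write $\Sigma(W)$ for the GIT fan of the ring $S=\CC[x_1,\ldots,x_n]$ with $\deg x_i=w_i$, and $U_\sigma\subset\AA^n$ for the semistable locus of a chamber $\sigma$. A \emph{wall cone} is a cone generated by at most $\rho-1$ members of $W$.
\end{definition}

The orbit cones of $S$ are the cones generated by subfamilies of $W$. In particular, repeating weights does not change $\Sigma(W)$.

\begin{lemma}\label{lem:walls}
Let $W$ be a weight system.
\begin{enumerate}
\item Each chamber is an intersection of cones generated by $\rho$ linearly independent weights.
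\item The interiors of the chambers are the connected components of the complement of all wall cones in $\cone(W)$.
\item If each weight occurs at least $m$ times, then the complement of every $U_\sigma$ has codimension at least $m$.
\end{enumerate}
\end{lemma}

\begin{proof}
An orbit cone contains $\lambda(u)$ whenever it contains $u$. So a wall cone cannot meet the interior of a chamber. If $u$ is an interior point of a chamber, a minimal subfamily of $W$ whose cone contains $u$ is linearly independent by Carath\'eodory's theorem, and therefore has exactly $\rho$ members. This gives (1). It also shows that the boundary of a chamber is covered by wall cones, which gives (2). Finally, a point outside $U_\sigma$ has an orbit cone different from $\cone(W)$. Hence all its coordinates of some weight vanish.
\end{proof}

\subsection{Contractions and chains of fibres}\label{sec:contractions}

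Let $X$ be a Mori dream space and $\gamma$ a generator of an extremal ray of $\NE(X)$. The rational classes in the relative interior of the facet $\gamma^\perp\cap\Nef(X)$ are semiample, and they all define the same morphism with connected fibres $f\colon X\to Y$ onto a normal projective variety. It contracts exactly the curves with class in $\RR_{>0}\gamma$, and
\[
f^*N^1(Y)_\RR=\gamma^\perp .
\]
The ray is \emph{of fibre type} if $\dim Y<\dim X$. This happens if and only if the facet lies in the boundary of $\Eff(X)$.

\begin{proposition}[{\cite{Campana}, \cite[Thm.~IV.4.16]{Kollar}}]\label{prop:campana}
Let $X$ be a normal projective variety with finitely many surjective morphisms $f_i\colon X\to Y_i$ with connected fibres. Call two points equivalent if they are joined by a connected chain of fibres of the $f_i$. Then there are a dense open subset $X^0\subset X$ and a proper surjective morphism $\pi\colon X^0\to Z^0$ whose fibres are equivalence classes.
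\end{proposition}

\section{Construction of Mori dream spaces}

We begin with the combinatorial step. To produce a wall in a given hyperplane we need $\rho-1$ weights on it. The difficulty is that weights from different hyperplanes span further wall cones, and these have to stay away from $C$.

\begin{lemma}\label{lem:general}
Let $V$ be a real vector space of dimension $e\geq1$ with a rational structure. Let $V_1,\ldots,V_k\subset V$ be rational linear hyperplanes, pairwise distinct if $e\geq2$. Let $y_1,\ldots,y_q$ be rational vectors such that $0$ is not in the convex hull of $e$ or fewer of them. Then there are a rational automorphism $\varphi$ of $V$ and families $B_j=(u_{j,1},\ldots,u_{j,e})$ of rational vectors in $V_j$ with the following properties:
\begin{enumerate}
\item the members of $B_j$ span $V_j$ and have sum zero;
\item if $B$ consists of at most $e$ of the vectors $u_{j,i}$ and $\varphi(y_s)$, and $0\in\conv(B)$, then $B$ is one of the $B_j$.
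\end{enumerate}
\end{lemma}

\begin{proof}
For $e=1$ take $u_{j,1}=0$ and the identity for $\varphi$. Let $e\geq2$. The choices of $\varphi$ and of families $B_j$ in $V_j$ with sum zero form an open subset of an affine space over $\QQ$. So it suffices to show that (1) and (2) hold on a non-empty Zariski open subset. This is clear for (1).

Call a selection of at most $e$ of the vectors \emph{admissible} if it contains at most $e-1$ members of each $B_j$, and the $y_s$ involved in it are linearly independent. Suppose that $B$ violates (2), and take $B$ minimal with this property. Then $B$ is linearly dependent, while its proper subfamilies are linearly independent. By the assumption on the $y_s$, it contains some $u_{j,i}$. Hence $B$ is admissible. It is therefore enough to show that each admissible selection is linearly independent for a general choice. This is an open condition, so we only need one choice for each selection.

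Any $e-1$ members of $B_j$ can be prescribed arbitrarily in $V_j$. We choose the selected vectors $u_{j,i}$ one after another, each outside the span of the previous ones. This is possible as long as fewer than $e-1$ vectors have been chosen, because $\dim V_j=e-1$. If the selection consists of $e$ such vectors, it involves two different indices $j$ and $j'$. In this case we start with a vector in $V_{j'}\setminus V_j$ and end with a vector in $V_j$. The span of the first $e-1$ vectors is then different from $V_j$, so the last step is possible as well. Finally, $\varphi$ can send the selected $y_s$ to any linearly independent vectors, so we can keep the whole selection independent.
\end{proof}

\begin{proposition}\label{prop:weights}
Let $C,E\subset N_\RR$ be proper cones and $\Delta$ a subdivision of $C$ by finitely many rational linear hyperplanes. Then there is a weight system $W$ such that every chamber of $\Delta$ is a chamber of $\Sigma(W)$, and $\cone(W)=g(E)$ for some $g\in\GL(N_\QQ)$.
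\end{proposition}

\begin{proof}
Let $H_1,\ldots,H_k$ be the distinct hyperplanes that subdivide $C$ or are spanned by a facet of $C$. Choose a rational linear form $h$ which is positive on $C\setminus\{0\}$. If $\rho\geq3$, we choose it outside the span of the equations of any two of the $H_j$. Put
\[
V=\ker h,\qquad A=\{h=1\},\qquad P=C\cap A,\qquad e=\rho-1 .
\]
The subspaces $V_j=H_j\cap V$ are hyperplanes of $V$, and they are pairwise distinct if $e\geq2$.

Up to a rational linear isomorphism, $E$ is the cone over an $e$-dimensional rational polytope $Q\subset V$. After a translation, $0$ is an interior point of $Q$ and is not in the convex hull of $e$ or fewer vertices. We apply Lemma~\ref{lem:general} to the vertices $y_1,\ldots,y_q$. Replacing $Q$ by $\varphi(Q)$, we may assume that $\varphi$ is the identity. Multiplying all $u_{j,i}$ by a small positive rational number, we may also assume that they lie in the interior of $Q$.

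Choose rational points $b\in A$ and $b_j\in H_j\cap A$. For a positive integer $t$, consider the points
\begin{equation}\label{eq:points}
b_j+t\,u_{j,i}\qquad\text{and}\qquad b+t\,y_s
\end{equation}
of $A$. Their images under $p\mapsto(p-b)/t$ converge to $u_{j,i}$ and $y_s$ as $t\to\infty$, while the image of $P$ shrinks to $\{0\}$. So the following statements hold for large $t$.
\begin{itemize}
\item The convex hull of all points \eqref{eq:points} is $b+tQ$, and it contains $P$ in its interior.
\item The convex hull of at most $e$ of these points is disjoint from $P$, unless they come from one of the families $B_j$. This follows from Lemma~\ref{lem:general}(2).
\item The simplex $b_j+t\conv(B_j)$ lies in $H_j$ and contains $H_j\cap P$. Indeed, $\conv(B_j)$ is a neighbourhood of $0$ in $V_j$ by Lemma~\ref{lem:general}(1).
\end{itemize}

Fix such a $t$, and let $W$ consist of a non-zero lattice vector on the ray through each point \eqref{eq:points}. Then $\cone(W)$ is the cone over $b+tQ$, which has the form $g(E)$. It contains $C$, and the union of the wall cones meets $C$ exactly in $C\cap\bigcup_jH_j$. Lemma~\ref{lem:walls}(2) completes the proof.
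\end{proof}

The toric varieties $U_\sigma/T$ obtained from these weights are singular in general, and the weights need not generate $N$. Adjoining roots corrects both defects.

\begin{proposition}\label{prop:roots}
Let $W$ be a weight system and $\sigma$ a chamber of $\Sigma(W)$. Then there is a smooth Mori dream space $X$ with ample canonical class, Picard group $N$, nef cone $\sigma$ and Mori fan $\Sigma(W)$. Moreover, $\Mov(X)=\Eff(X)$.
\end{proposition}

\begin{proof}
We may assume that each weight occurs at least four times in $W=(w_1,\ldots,w_n)$. Put $d=n-\rho$. The interior of $\sigma$ contains a finite generating set of $N$: take a lattice point deep inside $\sigma$ and its translates by a basis of $N$. Let $a_1,\ldots,a_m$ be a list in which each member of this set occurs $d+1$ times.

For a sufficiently divisible positive integer $r$, the elements of $S_{ra_j}$ have no common zero on $U_\sigma$, for each $j$. We fix such an $r$, so large that
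\begin{equation}\label{eq:canonical}
(r-1)\sum_{j=1}^m a_j-\sum_{i=1}^n w_i
\end{equation}
lies in the interior of $\sigma$. Choose general elements $s_j\in S_{ra_j}$ and define the $N$-graded ring
\[
R=S[z_1,\ldots,z_m]/(z_1^r-s_1,\ldots,z_m^r-s_m),\qquad \deg z_j=a_j .
\]
It is a complete intersection and a finite free $S$-module. An integral linear form which is positive on $\cone(W)\setminus\{0\}$ makes it positively graded with degree zero part $\CC$. Let $\nu\colon\Spec R\to\AA^n$ be the projection and $\widehat X=\nu^{-1}(U_\sigma)$.

First we show that $\widehat X$ is smooth and that $T$ acts freely on it. By Bertini's theorem, the divisors $\{s_j=0\}$ in $U_\sigma$ are smooth and intersect transversally. So the $s_j$ vanishing at a point are part of a system of local coordinates, and $\widehat X$ is smooth. A non-empty intersection of $c$ of these divisors has dimension $n-c$. It is a union of $T$-orbits of dimension $\rho$, hence $c\leq d$. Thus at most $d$ of the $z_j$ vanish at any point of $\widehat X$. The degrees of the remaining ones generate $N$, so the stabiliser of the point is trivial.

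By Lemma~\ref{lem:walls}(3) and the finiteness of $\nu$, the complement of $\widehat X$ has codimension at least four. Therefore $R$ is factorial by Proposition~\ref{prop:ufd}.

Next we show that a point $p\in\Spec R$ has the same orbit cone as $\nu(p)$. One inclusion is obvious. For the other one, let $f\in R_u$ with $f(p)\neq0$. There is an integral equation
\[
f^l+c_1f^{l-1}+\cdots+c_l=0,\qquad c_i\in S_{iu},
\]
and some $c_i$ does not vanish at $\nu(p)$. So $u$ lies in the orbit cone of $\nu(p)$. Since $\nu$ is surjective, the GIT fan of $R$ is $\Sigma(W)$, and the semistable locus of any chamber $\tau$ is $\nu^{-1}(U_\tau)$.

Now Proposition~\ref{prop:cox} applies to $X=\widehat X/T$. This variety is smooth, because $\widehat X$ is smooth and the action is free. It has Picard group $N$, nef cone $\sigma$ and Mori fan $\Sigma(W)$. Its canonical class is \eqref{eq:canonical}, which is ample. Finally, the stable base locus of a class in the interior of a chamber $\tau$ is the image of $\widehat X\setminus\nu^{-1}(U_\tau)$, which has codimension at least four. Hence $\Mov(X)=\Eff(X)$.
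\end{proof}

\begin{remark}
Rings of the form $R$ appear in \cite{HM} as Cox rings of root stacks, with a finer grading. By giving $z_j$ a degree in $N$ we divide by a smaller group, and the quotient becomes a variety.
\end{remark}

Combining Propositions~\ref{prop:weights} and~\ref{prop:roots}, we obtain the following result. The trivial subdivision gives the first part of the Main Theorem.

\begin{theorem}\label{thm:realisation}
Let $C,E\subset N_\RR$ be proper cones, $\Delta$ a subdivision of $C$ by finitely many rational linear hyperplanes, and $\sigma$ a chamber of $\Delta$. Then there is a smooth Mori dream space $X$ with ample canonical class such that
\begin{enumerate}
\item $\Pic(X)=N$ and $\Nef(X)=\sigma$;
\item every chamber of $\Delta$ is a chamber of the Mori fan of $X$;
\item $\Mov(X)=\Eff(X)=g(E)$ for some $g\in\GL(N_\QQ)$.
\end{enumerate}
\end{theorem}

\section{Characterisation of Mori fans with one chamber}

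In the examples of Theorem~\ref{thm:realisation}, the effective cone is much larger than the nef cone. We now show that the two cones cannot be prescribed freely. The reason is a restriction on the facets of the nef cone that lie in the boundary of the effective cone.

\begin{lemma}\label{lem:chains}
In the situation of Proposition~\ref{prop:campana}, assume that the $Y_i$ are projective. Let $L\in N^1(X)_\RR$ belong to $f_i^*N^1(Y_i)_\RR$ for every $i$. Then $L$ has degree zero on each curve that is contained in an equivalence class.
\end{lemma}

\begin{proof}
Write $L=f_i^*L_i$. Let $Z\subset X$ be a closed subset on which $L$ is numerically trivial. Every irreducible curve in $f_i(Z)$ is the image of a curve in $Z$. By the projection formula, $L_i$ is numerically trivial on $f_i(Z)$, and then $L$ is numerically trivial on $f_i^{-1}(f_i(Z))$.

For a point $x$, put $Z_0=\{x\}$ and $Z_{l+1}=\bigcup_if_i^{-1}(f_i(Z_l))$. By induction, $L$ is numerically trivial on all these closed sets. Their union is the equivalence class of $x$. As $\CC$ is uncountable, an irreducible curve in this union lies in one of the $Z_l$.
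\end{proof}

\begin{theorem}\label{thm:independent}
The extremal rays of fibre type of a Mori dream space are linearly independent.
\end{theorem}

\begin{proof}
Let $\gamma_i$ be generators of these rays and $f_i\colon X\to Y_i$ their contractions. The general fibre of $f_i$ is irreducible of positive dimension. So for an effective divisor $D$ we have $D\cdot\gamma_i\geq0$, with equality if and only if $D$ is disjoint from the general fibre of $f_i$.

Suppose that the $\gamma_i$ are linearly dependent, and take a relation with minimal support. Since $\NE(X)$ is pointed, it has the form
\begin{equation}\label{eq:relation}
\sum_{i\in I}\alpha_i\gamma_i=\sum_{j\in J}\beta_j\gamma_j ,
\end{equation}
where $I$ and $J$ are disjoint and non-empty, and all coefficients are positive. Let $\pi\colon X^0\to Z^0$ be the quotient given by Proposition~\ref{prop:campana} for the morphisms $f_i$ with $i\in I$. Fix $j\in J$.

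We claim that the general fibre $G$ of $f_j$ is contained in a fibre of $\pi$. Let $\psi$ be the pullback to $X$ of a non-zero rational function on $Z^0$, and let $D$ be the sum of its divisors of zeros and of poles. For $i\in I$, the general fibre of $f_i$ meets $X^0$, so it is contained in a fibre of $\pi$, which is again general. Hence it is disjoint from $D$, and $D\cdot\gamma_i=0$. All terms on the right of \eqref{eq:relation} have non-negative degree on $D$, so $D\cdot\gamma_j=0$ as well. Thus $\psi$ has no poles on the projective variety $G$ and is constant on it. Applying this to finitely many generators of the function field of $Z^0$, we see that $\pi$ is constant on $G\cap X^0$. The fibres of $\pi$ are proper, hence closed in $X$, and the claim follows.

Now let $L\in N^1(X)_\RR$ satisfy $L\cdot\gamma_i=0$ for all $i\in I$. By Section~\ref{sec:contractions}, it is a pullback along each of these $f_i$. Lemma~\ref{lem:chains}, applied to a curve in $G$, gives $L\cdot\gamma_j=0$. Therefore $\gamma_j$ lies in the linear span of the $\gamma_i$ with $i\in I$.

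By the minimality of \eqref{eq:relation}, we get $J=\{j\}$. So $\gamma_j$ is a positive combination of generators of other extremal rays, which is a contradiction.
\end{proof}

\begin{theorem}\label{thm:simplicial}
For a proper cone $C\subset N_\RR$, the following are equivalent:
\begin{enumerate}
\item $C$ is simplicial;
\item there is a smooth Mori dream space $X$ with $\Pic(X)=N$ and $\Nef(X)=\Eff(X)=C$;
\item there is a Mori dream space $X$ such that $\Nef(X)=\Eff(X)$ is linearly isomorphic to $C$.
\end{enumerate}
\end{theorem}

\begin{proof}
If $C$ is simplicial, let $W$ consist of lattice generators of its rays. Then $C$ is the only chamber of $\Sigma(W)$, and Proposition~\ref{prop:roots} gives (2). Clearly (2) implies (3). If (3) holds, all extremal rays of $\NE(X)$ are of fibre type. By Theorem~\ref{thm:independent}, the cone $\NE(X)$ is simplicial, and so is its dual $\Nef(X)$.
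\end{proof}

\begin{example}
Let $C$ be the cone over a rational polygon with at least four sides. By Theorem~\ref{thm:realisation}, it is the nef cone of a smooth Mori dream space of Picard number three. By Theorem~\ref{thm:simplicial}, the fan of faces of $C$ is not the Mori fan of any Mori dream space. In particular, a fan can be the normal fan of a polyhedron without being a Mori fan.
\end{example}

\section{Fano varieties and threefolds}

Repeating weights keeps the fan and moves the anticanonical class. This gives Fano varieties with a prescribed nef cone.

\begin{theorem}\label{thm:fano}
For every proper cone $C\subset N_\RR$ there is a $\QQ$-factorial terminal toric Fano variety $M$ with $\Pic(M)_\QQ=N_\QQ$ and $\Nef(M)=C$.
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:weights}, there is a weight system $W$ having $C$ as a chamber. We replace $N$ by the sublattice of finite index generated by $W$. A rational interior point of $C$ is interior to $\cone(W)$, so it is a positive rational combination of all the weights. Hence there are integers $m_w\geq2$ such that $\sum_{w\in W}m_ww$ lies in the interior of $C$. We repeat the weight $w$ exactly $m_w$ times and put $M=U_C/T$.

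The torus acts freely on the set of points having a non-zero coordinate of each weight, and the complement of this set has codimension at least two. By Proposition~\ref{prop:cox}, the toric variety $M$ is $\QQ$-factorial with nef cone $C$, and $-K_M=\sum m_ww$ is ample.

The variety $M$ is covered by charts $\AA^{n-\rho}/G$, on which $\rho$ coordinates with linearly independent weights do not vanish. Here $G\subset T$ is the common kernel of these weights, so its order is bounded independently of the $m_w$. For $1\neq g\in G$ there is a weight $w$ with $w(g)\neq1$. All $m_w$ variables of this weight are coordinates of the chart. Thus $g$ is not a quasi-reflection, and its age is at least $m_w/|G|$. After multiplying all $m_w$ by a large integer, all ages exceed one. Then $M$ is terminal by the Reid--Tai criterion \cite[Sec.~4]{Reid}.
\end{proof}

\begin{corollary}
Every proper cone is linearly isomorphic to a face of the nef cone of a smooth toric Fano variety.
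\end{corollary}

\begin{proof}
Let $M'\to M$ be a projective toric resolution of the variety in Theorem~\ref{thm:fano}. Then $C$ is a face of $\Nef(M')$. As in the proof above, we repeat the weights of the Cox ring of $M'$ so that their sum becomes ample. This does not change the nef cone. The action on the semistable locus stays free, since both semistability and the stabiliser of a point depend only on the set of weights of its non-zero coordinates.
\end{proof}

The dimension of the varieties constructed so far grows with the number of facets of $C$. If we only ask for the nef line bundles to be semiample, it can be lowered to three.

\begin{theorem}\label{thm:threefold}
For every proper cone $C\subset N_\RR$ there is a smooth projective threefold $Y$ with ample canonical class such that $\Pic(Y)=N$, $\Nef(Y)=C$ and all nef line bundles on $Y$ are semiample.
\end{theorem}

\begin{proof}
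Let $k\geq2$ be the number of facets of $C$. Take a weight system having $C$ as a chamber, in which each weight occurs at least $2k$ times. Let $X=\widehat X/T$ be the variety constructed from it in the proof of Proposition~\ref{prop:roots}. It has dimension at least $3\rho\geq6$.

First we find disjoint smooth curves in $X$ that span the extremal rays. Let $F$ be a facet of $C$. By Lemma~\ref{lem:walls}(1), there are linearly independent weights $v_1,\ldots,v_\rho$ with
\[
C\subset\cone(v_1,\ldots,v_\rho)\qquad\text{and}\qquad F\subset\cone(v_1,\ldots,v_{\rho-1}).
\]
Let $\Lambda_F\subset\AA^n$ be a coordinate subspace of dimension $\rho+1$ whose coordinates have the weights $v_1,\ldots,v_{\rho-1},v_\rho,v_\rho$. We use disjoint sets of coordinates for different facets. A point of $\Lambda_F$ lies in $U_C$ if and only if its first $\rho-1$ coordinates and at least one of the last two are non-zero.

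As the $s_j$ are general, they also cut out smooth transversal divisors on $\Lambda_F\cap U_C$. So the preimage of $\Lambda_F\cap U_C$ in $\widehat X$ is smooth, and its quotient is a smooth closed curve $\Gamma_F\subset X$, possibly disconnected. These curves are pairwise disjoint. The line bundles of classes $v_1,\ldots,v_{\rho-1}$ have nowhere vanishing sections on $\Gamma_F$. Hence $\Gamma_F$ spans the extremal ray dual to $F$.

Let $\Gamma$ be the union of the $\Gamma_F$. A smooth curve in a smooth projective variety of dimension at least three is contained in a smooth ample divisor, by \cite{KA}. Applying this repeatedly, we obtain a smooth threefold $Y\subset X$ containing $\Gamma$, which is a complete intersection of ample divisors. The Lefschetz theorem gives $\Pic(Y)=\Pic(X)=N$, and $K_Y$ is ample by adjunction. The line bundles with class in $C$ are semiample on $X$, and therefore on $Y$. Conversely, a nef class on $Y$ has non-negative degree on every $\Gamma_F$, so it lies in $C$.
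\end{proof}

The next example shows that Theorem~\ref{thm:threefold} fails for surfaces.

\begin{example}\label{ex:surfaces}
Let $Y$ be a smooth projective surface of Picard number $\rho$ with polyhedral nef cone. Let $D$ be a rational class in the relative interior of a two-dimensional rational face. By the Hodge index theorem, $D^2>0$. So $D=A+B$ with $A$ ample and $B$ effective. An extremal ray of $\NE(Y)$ orthogonal to $D$ is negative on a component of $B$, and is therefore spanned by this component. Distinct irreducible curves orthogonal to $D$ are linearly independent, since they intersect non-negatively and $D^\perp$ is negative definite. Hence the face lies in at most $\rho-2$ facets.

Now let $C\subset\RR^5$ be the cone over the four-dimensional cross-polytope. Each of its two-dimensional faces lies in four facets. So $C$ is not the nef cone of a smooth projective surface.
\end{example}

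\begin{thebibliography}{99}

\bibitem{ADHL} I.~Arzhantsev, U.~Derenthal, J.~Hausen, A.~Laface, \emph{Cox rings}, Cambridge Stud. Adv. Math. 144, Cambridge University Press, 2015.

\bibitem{Batyrev} V.~Batyrev, \emph{On the classification of smooth projective toric varieties}, Tohoku Math. J. 43 (1991).

\bibitem{Bauer} T.~Bauer, F.~Campana, T.~Eckl, S.~Kebekus, T.~Peternell, S.~Rams, T.~Szemberg, L.~Wotzlaw, \emph{A reduction map for nef line bundles}, in: Complex geometry (G\"ottingen, 2000), Springer, 2002.

\bibitem{BCD} L.~Bonavero, C.~Casagrande, S.~Druel, \emph{On covering and quasi-unsplit families of curves}, J. Eur. Math. Soc. 9 (2007).

\bibitem{Campana} F.~Campana, \emph{Cor\'eduction alg\'ebrique d'un espace analytique faiblement k\"ahl\'erien compact}, Invent. Math. 63 (1981).

\bibitem{CP} S.~Choi, H.~Park, \emph{Wedge operations and torus symmetries II}, Canad. J. Math. 69 (2017).

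\bibitem{Druel} S.~Druel, \emph{On Fano varieties whose effective divisors are numerically eventually free}, Math. Res. Lett. 23 (2016).

\bibitem{FPP} F.~Fallucca, R.~Pignatelli, F.~Polizzi, \emph{The Picard number of fibred Mori dream surfaces}, arXiv:2608.29485.

\bibitem{Fossum} R.~Fossum, \emph{The divisor class group of a Krull domain}, Springer, 1973.

\bibitem{SGA2} A.~Grothendieck, \emph{Cohomologie locale des faisceaux coh\'erents et th\'eor\`emes de Lefschetz locaux et globaux (SGA~2)}, North-Holland, 1968.

\bibitem{HM} A.~Hochenegger, E.~Martinengo, \emph{Mori dream stacks}, Math. Z. 280 (2015).

\bibitem{HK} Y.~Hu, S.~Keel, \emph{Mori dream spaces and GIT}, Michigan Math. J. 48 (2000).

\bibitem{Kawamata} Y.~Kawamata, \emph{Characterization of abelian varieties}, Compositio Math. 43 (1981).

\bibitem{KL} J.~Keum, K.-S.~Lee, \emph{Examples of Mori dream surfaces of general type with $p_g=0$}, Adv. Math. 347 (2019).

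\bibitem{KA} S.~Kleiman, A.~Altman, \emph{Bertini theorems for hypersurface sections containing a subscheme}, Comm. Algebra 7 (1979).

\bibitem{Kollar} J.~Koll\'ar, \emph{Rational curves on algebraic varieties}, Springer, 1996.

\bibitem{KV} A.~Kresch, A.~Vistoli, \emph{On coverings of Deligne--Mumford stacks and surjectivity of the Brauer map}, Bull. London Math. Soc. 36 (2004).

\bibitem{MOSW} R.~Mu\~noz, G.~Occhetta, L.~Sol\'a Conde, K.~Watanabe, \emph{Rational curves, Dynkin diagrams and Fano manifolds with nef tangent bundle}, Math. Ann. 361 (2015).

\bibitem{Nikulin} V.~Nikulin, \emph{A remark on algebraic surfaces with polyhedral Mori cone}, Nagoya Math. J. 157 (2000).

\bibitem{Reid} M.~Reid, \emph{Young person's guide to canonical singularities}, Proc. Sympos. Pure Math. 46, Part 1, Amer. Math. Soc., 1987.

\end{thebibliography}

\end{document}
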